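\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\dtw}{dtw}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\title{Subdivisions in digraphs of large strong connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e asked whether every digraph of large enough strong connectivity contains a subdivision of a given digraph $F$.
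Large minimum out-degree does not suffice, even in digraphs of directed tree-width one, and large connectivity does not allow one to link two prescribed pairs of vertices.
We show that in a highly connected digraph, the first obstruction itself produces the subdivision: for every $F$ there is an integer $K$ such that every $K$-strong digraph having a subdigraph $H$ with $\delta^+(H)\geq K(\dtw(H)+1)$ contains a subdivision of $F$.
More generally, it is enough that a $K$-strong digraph contain many disjoint strong subdigraphs with many common out-neighbours.
We do not answer the question in full, but we reduce it to a conjecture on minimum out-degree in which no path has to be routed.
\end{abstract}

\section{Introduction}

The starting point of the theory of forced subdivisions is the following result.

\begin{theorem}[Mader~\cite{Mad67}]\label{thm:mader}
For every $t$, each graph of sufficiently large minimum degree contains a subdivision of $K_t$.
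\end{theorem}

Aboulker et al.~\cite{ACH+19} investigated which digraph parameters can play the role of the minimum degree.
They call a digraph $F$ \emph{$\gamma$-maderian} if all digraphs on which the parameter $\gamma$ is large enough contain a subdivision of $F$.
Every digraph $F$ on $t$ vertices is a subdigraph of the complete digraph $\vec K_t$, so $\vec K_t$ is the decisive case.
They proved that $\vec K_t$ is maderian for the dichromatic number.

For the minimum out-degree $\delta^+$ this is false; see Mader~\cite{Mad85}, Thomassen~\cite{Tho86}, and DeVos et al.~\cite{DMMS12}.
A simple family illustrates the difficulty.
Take an out-arborescence in which every internal vertex has $d$ children, and add arcs from each leaf to $d$ of its ancestors.
The resulting digraph has minimum out-degree $d$.
However, only one arc enters the set of descendants of any vertex, so its \emph{directed tree-width} $\dtw$, in the sense of Johnson et al.~\cite{JRST01}, is at most one.
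By a theorem of Alon et al.~\cite{AKR+16}, its underlying graph can even have arbitrarily large girth.

Such digraphs have cut-vertices, which suggests strengthening the hypothesis.
A digraph is \emph{$K$-strong} if it has more than $K$ vertices and stays strong after the removal of any set of fewer than $K$ vertices.
Its \emph{strong connectivity} $\kappa$ is the largest such $K$.

\begin{problem}[Aboulker et al.~\cite{ACH+19}]\label{prob:kappa}
Is every digraph $\kappa$-maderian?
\end{problem}

Little has been published on the positive side.
K\"uhn, Osthus and Young~\cite{KOY08} found subdivisions of $\vec K_t$ when the minimum out-degree is large compared with the order.
Edwards, Muzi and Wollan~\cite{EMW17} proved that large strong connectivity links any prescribed pairs of vertices if each vertex may be used twice.
On the negative side, Gishboliner, Steiner and Szab\'o~\cite{GSS22} showed that the analogue of Problem~\ref{prob:kappa} for arc-connectivity fails.
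Moreover, the undirected approach through linkages is not available: Thomassen~\cite{Tho91} constructed, for every $K$, a $K$-strong digraph that is not $2$-linked.

\medskip

It is natural to look for a counterexample by starting from a tree-like digraph as above and adding vertices and arcs until it becomes highly connected.
Our first result shows that this can never succeed, whatever is added.

\begin{theorem}\label{thm:main}
For every digraph $F$ there is an integer $K$ with the following property.
If a $K$-strong digraph $D$ has a non-empty subdigraph $H$ with
\[\delta^+(H)\geq K\,(\dtw(H)+1),\]
then $D$ contains a subdivision of $F$.
\end{theorem}

No assumption is made on the order, the degrees or the girth of $D$, or on the way $H$ is attached to the rest of $D$.

Theorem~\ref{thm:main} comes from a more general statement.
A \emph{$(p,q)$-bouquet} in a digraph consists of $p$ pairwise disjoint strong subdigraphs, the \emph{petals}, and of $q$ further vertices, the \emph{heads}, such that every head has an in-neighbour in every petal.
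A petal may be a single vertex, and may also be arbitrarily large.

\begin{theorem}\label{thm:bouquet}
For every integer $t\geq 2$ there are integers $p$, $q$ and $K_0$ such that every $K_0$-strong digraph with a $(p,q)$-bouquet contains a subdivision of $\vec K_t$.
\end{theorem}

When the petals are small, this is an easy application of Menger's theorem.
The content of the theorem lies in large petals.
The dipaths given by Menger's theorem may then cross all the petals, any number of times and in any order, and Thomassen's example warns that such crossings cannot in general be undone.
In Section~\ref{sec:bouquet} we use the crossings instead: a petal met by several dipaths allows us to move from one of them to another.

In Section~\ref{sec:width} we find bouquets in digraphs of small directed tree-width. Logarithms are in base $2$.

\begin{theorem}\label{thm:width}
Let $p$ and $q$ be positive integers, and set $r=2q+\lceil\log p\rceil$.
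Every non-empty digraph $H$ with $\delta^+(H)\geq (3r+1)(\dtw(H)+1)$ contains a $(p,q)$-bouquet.
\end{theorem}

Theorem~\ref{thm:main} follows at once, with $K=\max\{K_0,3r+1\}$.

\medskip

These results fall short of a solution to Problem~\ref{prob:kappa}, because we are not able to remove the hypothesis on the directed tree-width from Theorem~\ref{thm:width}.
We believe that it is unnecessary.

\begin{conjecture}\label{conj:bouquet}
For all $p$ and $q$, every digraph of sufficiently large minimum out-degree contains a $(p,q)$-bouquet.
\end{conjecture}

A $K$-strong digraph has minimum out-degree at least $K$, so Theorem~\ref{thm:bouquet} gives the following reduction.

\begin{corollary}
If Conjecture~\ref{conj:bouquet} holds, then every digraph is $\kappa$-maderian.
\end{corollary}

Some of our tools come from earlier work.
Linkages that are minimal with respect to a subdigraph, and the separations they yield, go back to Reed et al.~\cite{RRST96} and to Kawarabayashi and Kreutzer~\cite{KaKr15}; Lemma~\ref{lem:time} is a variant of their arguments.
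Rerouting a linkage through a sequence of disjoint subdigraphs is systematically developed by Hatzel et al.~\cite{HKMM}.
Passing to a minimal part of a digraph of large out-degree with few exits is in the spirit of Mader~\cite{Mad95}.

\medskip

All digraphs are finite, without loops or parallel arcs; digons are allowed.
We write $[k]$ for $\{1,\dots,k\}$, and $N^+(S)$ for the set of vertices having an in-neighbour in $S$.
An \emph{$(X,Y)$-linkage} is a set of pairwise disjoint dipaths from $X$ to $Y$, and its \emph{order} is the number of its dipaths.

\section{Subdivisions in highly connected digraphs with a bouquet}\label{sec:bouquet}

\subsection{Ordering the petals along a linkage}

We recall the tool that is used throughout this section.

\begin{theorem}[Menger~\cite{Men27}]
Let $X$ and $Y$ be sets of vertices of a digraph.
The maximum order of an $(X,Y)$-linkage equals the minimum size of a set of vertices meeting every dipath from $X$ to $Y$.
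\end{theorem}

Given an integer-valued function $\iota$ defined on the vertices of a subdigraph $G$, the \emph{span} of $G$ is the smallest interval of integers containing $\iota(V(G))$.
We think of $\iota$ as time.
The next lemma chooses a linkage along which time never decreases, in such a way that few petals are present at any moment.

\begin{lemma}\label{lem:time}
Let $\cG$ be a family of pairwise disjoint strong subdigraphs of a digraph $D$.
Let $X$ and $Y$ be disjoint sets of $m$ vertices such that $D$ has an $(X,Y)$-linkage of order $m$.
Then there are an $(X,Y)$-linkage $\cQ$ of order $m$ and an integer-valued function $\iota$, defined on the vertices of the members of $\cQ\cup\cG$, such that
\begin{enumerate}[(i)]
\item $\iota$ is non-decreasing along each dipath of $\cQ$, and
\item among the members of $\cG$ that meet a dipath of $\cQ$, at most $3m$ have a given integer in their span.
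\end{enumerate}
\end{lemma}

\begin{proof}
Call an arc \emph{external} if it belongs to no member of $\cG$.
Choose an $(X,Y)$-linkage $\cQ$ of order $m$ with as few external arcs as possible, and let $U$ be the union of the members of $\cQ\cup\cG$.
For $S\subseteq V(U)\setminus Y$, set
\[\partial S=\bigl(X\cup N^+_U(S)\bigr)\setminus S .\]
On any dipath of $U$ from $X$ to $Y$, the first vertex outside $S$ lies in $\partial S$.
Hence $|\partial S|\geq m$.
We say that $S$ is \emph{tight} if $|\partial S|=m$. The empty set is tight.
The function $|\partial S|=|X\cup S\cup N^+_U(S)|-|S|$ is submodular, so unions and intersections of tight sets are tight.

If $S$ is tight, then each dipath of $\cQ$ has exactly one vertex in $\partial S$.
A dipath that left $S$, or started outside $S$, and later entered $S$ would have two, since it ends outside $S$.
Thus $S$ meets each dipath of $\cQ$ in a possibly empty initial segment.

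Take a maximal chain $\emptyset=S_0\subset S_1\subset\dots\subset S_z$ of tight sets.
Note that $S_z$ contains every tight set.
Let $\iota(v)$ be the least $j$ with $v\in S_j$, and let $\iota(v)=z+1$ if $v\notin S_z$.
Then (i) holds.

\begin{claim}\label{cl:strict}
If $uv$ is an external arc of a dipath of $\cQ$, then $\iota(u)<\iota(v)$.
\end{claim}
\begin{subproof}
By the choice of $\cQ$, the digraph $U-uv$ has no $(X,Y)$-linkage of order $m$.
So some set $C$ of at most $m-1$ vertices meets all its dipaths from $X$ to $Y$.
Let $S$ be the set of vertices reachable from $X\setminus C$ in $(U-uv)-C$.
Then $S\cap Y=\emptyset$ and $\partial S\subseteq C\cup\{v\}$.
Moreover $\partial S\subseteq C$, unless $u\in S$ and $v\notin S$.
Since $|\partial S|\geq m$, the set $S$ is tight, contains $u$, and does not contain $v$.

In particular $\iota(u)\leq z$.
If $\iota(u)=\iota(v)=j$, then $S_{j-1}\cup(S\cap S_j)$ is a tight set lying strictly between $S_{j-1}$ and $S_j$, contrary to the maximality of the chain.
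We conclude by (i).
\end{subproof}

Now fix $j$, and let $G\in\cG$ meet a dipath of $\cQ$ and have $j$ in its span.
If the span contains $j-1$, then $G$ has vertices both inside and outside $S_{j-1}$.
As $G$ is strong, it contains a vertex of $\partial S_{j-1}$.
This accounts for at most $m$ members of $\cG$.
In the same way, at most $m$ members have both $j$ and $j+1$ in their span.
The remaining ones have span $\{j\}$.
A dipath of $\cQ$ uses an external arc to pass from one member of $\cG$ to another, so by Claim~\ref{cl:strict} it meets at most one member with span $\{j\}$.
This proves (ii).
\end{proof}

\subsection{Long tracks}\label{subsec:tracks}

The rest of this section is the proof of Theorem~\ref{thm:bouquet}.
Let $k=t(t-1)$ be the number of arcs of $\vec K_t$, and set
\[
h=t\cdot k!,\qquad q=8k^2h,\qquad \ell=8k^3,\qquad m=q\ell,\qquad K_0=q+m,
\]
\[
n=3mk\left(1+k!\binom{h}{t}\right),\qquad s=2^{m+1}n,\qquad p=2m+sqk .
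\]
Let $D$ be a $K_0$-strong digraph with a $(p,q)$-bouquet, and let $B$ be its set of heads.
Suppose for a contradiction that $D$ contains no subdivision of $\vec K_t$.

Every head has at least $m$ out-neighbours outside $B$.
We can therefore choose pairwise disjoint sets $X_b\subseteq N^+(b)\setminus B$ of size $\ell$, for $b\in B$.
Their union $X$ has size $m$.
Let $\cG_0$ be the family of the petals that avoid $X$; it has at least $m+sqk$ members.

For $\cG\subseteq\cG_0$, let $D_\cG$ be obtained from $D-B$ by identifying the vertices of each member of $\cG$ into a single vertex, called a \emph{terminal}.
A head $b$ is \emph{free for $\cG$} if $D_\cG$ has $k$ disjoint dipaths from $X_b$ to terminals.

\begin{lemma}\label{lem:free}
For every $\cG\subseteq\cG_0$, at most $t-1$ heads are free for $\cG$.
\end{lemma}

\begin{proof}
Suppose that $B'$ is a set of $t$ free heads.
For each $b\in B'$, add to $D_\cG$ a set of $t-1$ new vertices, each dominating $X_b$.
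There are $k$ new vertices in all.
A set of fewer than $k$ vertices misses a new vertex, associated with $b$ say, and it also misses one of the $k$ dipaths showing that $b$ is free.
By Menger's theorem, there are $k$ disjoint dipaths from the new vertices to terminals.
We stop each of them at its first terminal.

In $D$ this gives $k$ internally disjoint dipaths, $t-1$ of which start at each vertex of $B'$.
They end in distinct members of $\cG$, and their internal vertices avoid $B$ and all the members of $\cG$.
Each can be continued, inside the petal where it ends, to an in-neighbour of any head we like.
Sending the $t-1$ dipaths that start at $b$ to the $t-1$ other vertices of $B'$ yields a subdivision of $\vec K_t$, a contradiction.
\end{proof}

We now define families $\cG_0\supseteq\cG_1\supseteq\dots\supseteq\cG_s$.
Let $i\in[s]$.
For each head $b$ that is not free for $\cG_{i-1}$, Menger's theorem gives a set $C_{i,b}$ of at most $k-1$ vertices of $D_{\cG_{i-1}}$ meeting every dipath from $X_b$ to a terminal.
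Let $\cG_i$ be obtained from $\cG_{i-1}$ by removing the petals whose terminal belongs to one of the sets $C_{i,b}$.
Fewer than $qk$ petals are removed at each step, so $|\cG_s|\geq m$.
Let $Y$ consist of one vertex from each of $m$ members of $\cG_s$.

As $D-B$ is $m$-strong, it has an $(X,Y)$-linkage of order $m$.
Apply Lemma~\ref{lem:time} to $D-B$, $\cG_0$, $X$ and $Y$, and let $\cQ$ and $\iota$ be the result.
From now on, ``petal'' means ``member of $\cG_0$''.
The dipaths of $\cQ$ are called \emph{tracks}, and the $\ell$ tracks starting in $X_b$ are \emph{owned} by $b$.
A track is \emph{long} if it meets at least $s/2$ petals, and \emph{short} otherwise.

\begin{lemma}\label{lem:long}
There are at most $m/(2k^2)$ short tracks.
\end{lemma}

\begin{proof}
Fix $i\in[s]$, and consider a track owned by a head $b$ that is not free for $\cG_{i-1}$.
Its image in $D_{\cG_{i-1}}$ is a directed walk from $X_b$ to a terminal, so this image meets $C_{i,b}$.
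Hence the track either meets a petal of $\cG_{i-1}\setminus\cG_i$, or contains a non-terminal vertex of $C_{i,b}$.
The latter happens for at most $k-1$ of the tracks owned by $b$.
By Lemma~\ref{lem:free}, the number of tracks that meet no petal of $\cG_{i-1}\setminus\cG_i$ is therefore at most
\[(t-1)\ell+q(k-1)\leq \frac{m}{8k^2}+\frac{m}{8k^2}=\frac{m}{4k^2}.\]
The families $\cG_{i-1}\setminus\cG_i$ are pairwise disjoint, so a short track meets no petal of $\cG_{i-1}\setminus\cG_i$ for more than $s/2$ values of $i$.
The bound follows by double counting.
\end{proof}

The \emph{trace} of a petal is the set of tracks that meet it.
There are at most $2^m$ possible traces, and $s/2=2^mn$.
Thus for every long track $Q$ we can fix a set $I(Q)$ of tracks, with $Q\in I(Q)$, and a family $\cG(Q)$ of $n$ petals that all have trace $I(Q)$.
A head is \emph{heavy for $Q$} if it owns at least $t-1$ tracks of $I(Q)$.

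We distinguish two cases, according to whether or not many heads are heavy for a single track.

\subsection{Many heads sharing their petals}

\begin{lemma}\label{lem:shared}
For every long track $Q$, fewer than $h$ heads are heavy for $Q$.
\end{lemma}

\begin{proof}
Suppose that $B_0$ is a set of $h$ heads that are heavy for $Q$, and set $I=I(Q)$.
Fix a set $\mathcal P$ of $k$ tracks of $I$, which is possible since $|I|\geq h(t-1)\geq k$.

We first select petals of $\cG(Q)$ with pairwise disjoint spans.
Repeatedly pick a remaining petal whose span has the least maximum, and remove all the petals whose span contains this maximum.
By Lemma~\ref{lem:time}(ii), each step removes at most $3m$ petals, so we pick at least $n/(3m)=k+k\cdot k!\binom ht$ of them.
Their spans are disjoint and come in increasing order.
Call the first $k$ of them \emph{early} and the others \emph{late}.
Let $j$ be the largest integer in the span of an early petal.

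For a late petal $G$ and a head $b\in B_0$, fix an in-neighbour $u(G,b)$ of $b$ in $G$.
Every track $P\in\mathcal P$ meets $G$.
Order $\mathcal P$ by non-decreasing distance, in $G$, from $V(P)\cap V(G)$ to $u(G,b)$, breaking ties arbitrarily.
This order has the following property.
\begin{itemize}
\item[($*$)] A shortest dipath in $G$ from a track $P\in\mathcal P$ to $u(G,b)$ meets $P$ only in its initial vertex, and avoids all the tracks that come after $P$ in the order.
\end{itemize}
Since $h=t\cdot k!$, for each late petal some $t$ heads of $B_0$ give the same order.
There are $k!\binom ht$ choices for such a set of heads together with an order.
We can thus find a set $B'\subseteq B_0$ of size $t$, an order $P_1,\dots,P_k$ of $\mathcal P$, and late petals $G_1,\dots,G_k$, listed by increasing span, such that every pair $(G_i,b)$ with $b\in B'$ gives the order $P_1,\dots,P_k$.

For each $b\in B'$ choose $t-1$ tracks of $I$ owned by $b$.
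Let $\mathcal R$ be the set of these $k$ tracks, and let $X'$ be the set of their initial vertices.
The \emph{beginning} of a track of $I$ is its initial segment formed by the vertices $v$ with $\iota(v)\leq j$.
It meets every early petal.
Let $y_i$ be the last vertex of the beginning of $P_i$.
Let $U'$ be the union of the early petals and of the beginnings of the tracks of $\mathcal R\cup\mathcal P$.

\begin{claim}
The digraph $U'$ has an $(X',\{y_1,\dots,y_k\})$-linkage of order $k$.
\end{claim}
\begin{subproof}
A set of fewer than $k$ vertices misses a track of $\mathcal R$, an early petal, and a track $P_i$.
The early petal is strong and meets the beginnings of both tracks.
Hence the union of the petal and the two beginnings contains a dipath from $X'$ to $y_i$ that avoids the set.
Apply Menger's theorem.
\end{subproof}

Let $R_i$ be the dipath of this linkage that ends at $y_i$, and let $a_i\in B'$ be the head such that $R_i$ starts in $X_{a_i}$.
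We have no control over the sequence $a_1,\dots,a_k$, except that each vertex of $B'$ appears in it exactly $t-1$ times.
This is enough to choose $b_1,\dots,b_k\in B'$ so that the pairs $(a_i,b_i)$ are exactly the ordered pairs of distinct vertices of $B'$.

Let $E_i$ be a shortest dipath in $G_i$ from $P_i$ to $u(G_i,b_i)$, and let $e_i$ be its initial vertex.
Since $\iota(e_i)>j$, the vertex $e_i$ comes after $y_i$ on $P_i$.
Consider the directed walk
\[W_i=a_i\;R_i\;P_i[y_i,e_i]\;E_i\;b_i .\]
We check that the $W_i$ are internally disjoint dipaths.
None of their internal vertices is in $B$.
The dipaths $R_i$ are disjoint and have $\iota\leq j$ on their vertices, while all the other internal vertices of the $W_i$ have $\iota>j$.
The tracks $P_i$ are disjoint, and so are the petals $G_i$.
It remains to compare $E_i$ with $P_{i'}[y_{i'},e_{i'}]$.
If $i'>i$, they are disjoint by ($*$), and if $i'=i$ they share only $e_i$.
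If $i'<i$, then $\iota$ is at most $\iota(e_{i'})$ on $P_{i'}[y_{i'},e_{i'}]$, and $\iota(e_{i'})$ is smaller than every integer in the span of $G_i$.

Therefore the $W_i$ form a subdivision of $\vec K_t$, a contradiction.
\end{proof}

\subsection{Heads with private petals}

Lemma~\ref{lem:shared} allows us to choose heads that do not interfere with one another.

\begin{lemma}\label{lem:private}
There are a set $B'$ of $t$ heads and a set $\mathcal A$ of long tracks, consisting of $t-1$ tracks owned by each vertex of $B'$, such that $Q'\notin I(Q)$ whenever $Q,Q'\in\mathcal A$ have different owners.
\end{lemma}

\begin{proof}
Choose a sequence of $t$ distinct heads uniformly at random.
Then, independently for each of them, choose a sequence of $t-1$ distinct tracks that it owns, uniformly at random.
Each of the $k$ chosen tracks is uniformly distributed in $\cQ$.
By Lemma~\ref{lem:long}, the probability that one of them is short is at most $1/(2k)\leq 1/4$.

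Now consider two positions in this choice that correspond to different heads.
Condition on the track $Q$ in the first position, and suppose that it is long.
The owner of the track $Q'$ in the second position is uniformly distributed among the $q-1$ other heads.
By Lemma~\ref{lem:shared}, it is heavy for $Q$ with probability at most $(h-1)/(q-1)\leq 1/(8k^2)$.
If it is not heavy, then $Q'\in I(Q)$ with probability at most $(t-2)/\ell\leq 1/(8k^2)$.
Summing over fewer than $k^2$ ordered pairs of positions gives a total probability of at most $1/4$.
Hence some choice has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bouquet}]
Let $B'$ and $\mathcal A$ be given by Lemma~\ref{lem:private}.
We join the ordered pairs of distinct vertices of $B'$ one at a time, in $k$ steps.
At the start, all the tracks of $\mathcal A$ are \emph{alive} and all the petals are \emph{available}.
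Throughout the process, the number of alive tracks owned by $b\in B'$ equals the number of pairs $(b,b')$ that are not yet joined.

A step goes as follows.
Consider the available petals that belong to $\cG(Q)$ for some alive track $Q$.
Among them, take a petal $G$ whose span has the least maximum, and call this maximum $j$.
The petal $G$ meets an alive track, and by Lemma~\ref{lem:private} all the tracks of $\mathcal A$ that it meets have the same owner $b$.
Choose a pair $(b,b')$ that is not yet joined.
Let $E$ be a shortest dipath in $G$ from the union of the alive tracks to an in-neighbour of $b'$.
Its initial vertex $e$ lies on an alive track $Q^*$ owned by $b$, and no other vertex of $E$ lies on an alive track.
We join $(b,b')$ by the dipath that goes from $b$ to the initial vertex of $Q^*$, follows $Q^*$ up to $e$, follows $E$, and ends at $b'$.
The track $Q^*$ is no longer alive, and every petal whose span contains an integer at most $j$ becomes unavailable.

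Let $Q$ be a track that is still alive after this step.
By the choice of $G$, each petal of $\cG(Q)$ that has just become unavailable has $j$ in its span.
By Lemma~\ref{lem:time}(ii), there are at most $3m$ of these.
Since $|\cG(Q)|=n>3m(k-1)$, all $k$ steps can be carried out.

Finally, we check that the $k$ dipaths are internally disjoint.
They use distinct tracks, and the dipaths $E$ lie in distinct petals.
Consider the dipath $E$ of some step.
It avoids the tracks used in later steps, since these are alive when $E$ is chosen.
It also avoids the portion of track used in any earlier step: on that portion, $\iota$ is at most the value $j$ of the earlier step, whereas $E$ lies in a petal that was still available afterwards.
We have obtained a subdivision of $\vec K_t$, contrary to the assumption made in Subsection~\ref{subsec:tracks}.
\end{proof}

\section{Bouquets in digraphs of small directed tree-width}\label{sec:width}

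A \emph{haven of order $w$} in a digraph $H$ is a function $\beta$ that assigns to every set $Z$ of fewer than $w$ vertices the vertex set $\beta(Z)$ of a strong component of $H-Z$, in such a way that $\beta(Z)\subseteq\beta(Z')$ whenever $Z'\subseteq Z$.
The only property of directed tree-width that we need is the following.

\begin{theorem}[Johnson, Robertson, Seymour and Thomas~\cite{JRST01}]\label{thm:haven}
A digraph with a haven of order $w$ has directed tree-width at least $w-1$.
\end{theorem}

A haven in a subdigraph of $H$ gives a haven of the same order in $H$: map $Z$ to the strong component of $H-Z$ that contains the image of the part of $Z$ lying in the subdigraph.

For $S\subseteq V(H)$, let $H\langle S\rangle$ be the subdigraph induced by $S$, and let $\Gamma(S)=N^+(S)\setminus S$.
A \emph{sink component} of a digraph is a strong component that no arc leaves.
If $S'$ is the vertex set of a sink component of $H\langle S\rangle-Z$, then $\Gamma(S')\subseteq\Gamma(S)\cup Z$.

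\begin{lemma}\label{lem:split}
Let $H$ be a digraph, let $c=\dtw(H)+1$, and let $S$ be a non-empty set of vertices with $|\Gamma(S)|\leq\delta^+(H)-2c$.
Then there is a set $Z\subseteq S$ of size at most $c$ such that $H\langle S\rangle-Z$ has at least two sink components.
\end{lemma}

\begin{proof}
Suppose not.
The digraph $H\langle S\rangle$ has minimum out-degree at least $2c$.
So for every $Z\subseteq S$ of size at most $c$, the digraph $H\langle S\rangle-Z$ is non-empty and has exactly one sink component.
Let $\beta(Z)$ be its vertex set.
This component has minimum out-degree at least $c$, so $|\beta(Z)|>c$.

Let $Z'\subseteq Z\subseteq S$ with $|Z|\leq c$.
The set $\beta(Z')\setminus Z$ is non-empty, and no arc of $H\langle S\rangle-Z$ leaves it.
It therefore contains a sink component of $H\langle S\rangle-Z$; that is, $\beta(Z)\subseteq\beta(Z')$.
Thus $\beta$ is a haven of order $c+1$ in $H\langle S\rangle$.
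By Theorem~\ref{thm:haven}, $\dtw(H)\geq c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Set $c=\dtw(H)+1$, so that $\delta^+(H)\geq(3r+1)c$.
Let $S$ be an inclusion-wise minimal non-empty set of vertices with $|\Gamma(S)|\leq 2rc$.
Such a set exists because $\Gamma(V(H))=\emptyset$.

\begin{claim}\label{cl:many}
For each $i\in[r]$, there are $2^i$ pairwise disjoint non-empty subsets $S'$ of $S$, each inducing a strong subdigraph and satisfying $|\Gamma(S')\setminus\Gamma(S)|\leq ic$.
\end{claim}
\begin{subproof}
Start with the single set $S$, for which $|\Gamma(S)\setminus\Gamma(S)|=0$.
Suppose that $0\leq i<r$ and that $S'$ is one of the sets obtained after $i$ rounds.
Then $|\Gamma(S')|\leq 2rc+(r-1)c\leq\delta^+(H)-2c$.
By Lemma~\ref{lem:split}, there is a set $Z\subseteq S'$ of size at most $c$ such that $H\langle S'\rangle-Z$ has two sink components.
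Replace $S'$ by their vertex sets.
For each of these sets $S''$ we have $\Gamma(S'')\subseteq\Gamma(S')\cup Z$, and so $|\Gamma(S'')\setminus\Gamma(S)|\leq(i+1)c$.
\end{subproof}

Let $S_1,\dots,S_{2^r}$ be the sets given by Claim~\ref{cl:many} for $i=r$.
They are proper subsets of $S$, so $|\Gamma(S_i)|>2rc$ by the minimality of $S$.
Consequently,
\[|\Gamma(S_i)\cap\Gamma(S)|>rc\qquad\text{for every } i\in[2^r].\]
In particular $|\Gamma(S)|>rc\geq 2q$.
Choose a set $B$ of $q$ vertices of $\Gamma(S)$ uniformly at random.
For each $i$, the probability that $B\subseteq\Gamma(S_i)$ is at least
\[\left(\frac{rc-q}{2rc}\right)^{q}\geq 4^{-q}.\]
Since $2^r4^{-q}\geq p$, some choice of $B$ is contained in $\Gamma(S_i)$ for at least $p$ values of $i$.
The set $B$ is disjoint from $S$.
Hence $p$ of the corresponding subdigraphs $H\langle S_i\rangle$, together with $B$, form a $(p,q)$-bouquet.
\end{proof}

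Reversing all the arcs of a digraph preserves its strong connectivity, its havens, and the existence of a subdivision of $\vec K_t$.
The proofs above therefore also apply with the minimum in-degree $\delta^-$ in place of $\delta^+$.
We obtain a restriction that every counterexample to Problem~\ref{prob:kappa} must satisfy in all of its subdigraphs.

\begin{corollary}
For every digraph $F$ there is an integer $K$ such that, if $D$ is $K$-strong and contains no subdivision of $F$, then every non-empty subdigraph $H$ of $D$ satisfies
\[\dtw(H)>\frac{\max\{\delta^+(H),\delta^-(H)\}}{K}-1 .\]
\end{corollary}

\end{document}
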